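\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Resonance in the matrix of the coupled Gross-Pitaevskii equations and the size of the asymmetric zone in $K$-species condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground states of a repulsive $K$-species condensate in isotropic harmonic traps, with the kinetic energy retained. The strengths are called resonant if they satisfy one of finitely many explicit algebraic conditions. We prove that for all non-resonant strengths, including those with a singular or indefinite matrix, every ground state is exactly spherically symmetric except for a fraction $O(N^{-2/15}\log N)$ of the particle numbers in $(0,N)^K$. The exponent is optimal: on an open set of three-species strengths the asymmetric fraction is at least $cN^{-2/15}$. Under the Thomas-Fermi approximation the non-resonant ground state is unique and continuous in the strengths, so a singular matrix does not by itself cause a transition. On an explicit three-species resonance surface, however, crossing the singular point creates an asymmetric zone that survives as $N\to\infty$.
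\end{abstract}

\maketitle

\section*{Introduction}

The ground state (g.s.) of a 2-species Bose-Einstein condensate need not share the symmetry of the trap. Trippenbach et al.\ \cite{tripp} found that it is symmetric under the Thomas-Fermi approximation (TFA), and that kinetic energy can break the symmetry. Svidzinsky and Chui \cite{svid} described the competition with surface tension. Rigorous results include symmetry in the miscible case \cite{ans} and symmetry breaking for immiscible species with equal intra-species strengths \cite{ar,gr}. For unequal strengths, Goldman and Merlet \cite{gm} proved that the TFA g.s.\ is unique and symmetric, and that the true g.s.\ converges to it. Convergence does not decide whether the true g.s.\ is symmetric.

For three species, the homogeneous phases were studied in \cite{ru}. Liu, He and Bao \cite{lhb} constructed layered solutions of the trapped coupled Gross-Pitaevskii equations (CGP) under the TFA. Their solutions jump, together with their energy, when the matrix of strengths or a sub-matrix becomes singular. They conjectured that the singular surfaces form part of the boundary of the zone of asymmetric g.s.

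This paper determines the size of that zone at large particle numbers, for any number of species and without the TFA. The relevant surfaces turn out to be resonance surfaces, which differ from the singular ones. Away from them we find the optimal power at which the asymmetric zone shrinks.

The approach needs no information on the profile, uniqueness or stability of domain walls. Minimizers at fixed chemical potentials are always symmetric, and we measure the set of particle numbers that they reach by bounding their susceptibility from below. The bound uses second inner variations, as employed for phase-field energies by Le \cite{le}. The passage from a Hessian to a measure follows the idea of the Alexandrov-Bakelman-Pucci estimate.

\section*{Energy functional and the resonance condition}

In the units of \cite{lhb}, the g.s.\ minimizes
\[
\int\Big[\sum_i\Big(\frac{|\nabla\psi_i|^2}{2M_i}+\frac{\gamma_ir^2}{2}|\psi_i|^2\Big)
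+\frac12\sum_{i,j}c_{ij}|\psi_i|^2|\psi_j|^2\Big]d^3r,\qquad \int|\psi_i|^2=N_i ,
\]
where $M_i,\gamma_i,c_{ii}>0$ and $c_{ij}=c_{ji}\ge0$. We may take $\psi_i\ge0$, and we treat the $N_i$ as real numbers. A state is \emph{symmetric} if all its densities are radial. Let $\Phi(N)$ be the fraction, by volume, of the points $(N_1,\dots,N_K)\in(0,N)^K$ at which some g.s.\ is not symmetric.

Put $\mathbf r=N^{1/5}x$, $\psi_i^2=N^{2/5}\rho_i/(2\gamma_i)$, $\rho_i=u_i^2$ and $s=|x|^2$. Up to the factor $N^{7/5}/4$, the energy is
\begin{equation}
E_\varepsilon[u]=\int\Big[\varepsilon^2\sum_i\kappa_i|\nabla u_i|^2+s\,\one\cdot\rho+\tfrac12\rho\cdot G\rho\Big]dx .
\end{equation}
Here $\one=(1,\dots,1)$, $\kappa_i=1/(M_i\gamma_i)$, the matrix $G$ has entries $g_{ij}=c_{ij}/(\gamma_i\gamma_j)$, and
\[
\varepsilon=N^{-2/5},\qquad \ell\equiv\varepsilon^{1/3}=N^{-2/15}.
\]
The vector $n=\int\rho\,dx$ ranges over the box $Q=\prod_i(0,2\gamma_i)$. The TFA is the case $\varepsilon=0$.

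A set $S$ of species, possibly empty, is \emph{miscible} if the sub-matrix $G_S$ is positive definite. We pad $G_S^{-1}$ with zeros to size $K\times K$ and put $a_S=\one\cdot G_S^{-1}\one$. For example,
\[
a_{\{i\}}=\frac1{g_{ii}},\qquad a_{\{i,j\}}=\frac{g_{ii}+g_{jj}-2g_{ij}}{g_{ii}g_{jj}-g_{ij}^2}.
\]
The matrix $G$ is \emph{non-resonant} if
\begin{equation}
a_S\ne a_T\quad\text{whenever $S$ and $T$ are miscible but $S\cup T$ is not.}\label{nr}
\end{equation}
The following statements hold for arbitrary masses and trap constants.

\medskip
\textbf{Theorem 1.} \emph{Let $G$ be non-resonant and $n\in Q$. The TFA g.s.\ $\rho^0$ is unique and symmetric. If $G^{(k)}\to G$ and $0\le\varepsilon_k\to0$, the densities of any corresponding g.s.\ converge to $\rho^0$ in $L^1$.}

\medskip
\textbf{Theorem 2.} \emph{For every $K$ and every non-resonant $G$ there is a constant $C$ such that}
\[
\Phi(N)\le CN^{-2/15}\log N\qquad(N\ge2).
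\]

\textbf{Theorem 3.} \emph{Let $K=3$, $g_{11}<g_{33}<g_{22}$, $g_{12}^2<g_{11}g_{22}$, and $g_{i3}^2>g_{ii}g_{33}$ for $i=1,2$. Then $G$ is non-resonant, and $\Phi(N)\ge cN^{-2/15}$ for some $c>0$ and all large $N$.}

\medskip
\textbf{Theorem 4.} \emph{Let $K=3$ and $d_i=g_{11}g_{ii}-g_{1i}^2>0$ for $i=2,3$. Assume}
\begin{equation}
\frac{g_{11}-g_{12}}{\sqrt{d_2}}=\frac{g_{11}-g_{13}}{\sqrt{d_3}}>0,\label{res}
\end{equation}
\emph{so that $a_{\{1,2\}}=a_{\{1,3\}}$. Let $g^{crit}=(g_{12}g_{13}+\sqrt{d_2d_3})/g_{11}$, a value of $g_{23}$ at which $\det G=0$. Then $\Phi\equiv0$ for $g_{12}g_{13}/g_{11}\le g_{23}\le g^{crit}$, whereas $\liminf_{N\to\infty}\Phi(N)>0$ for $g_{23}>g^{crit}$.}

\medskip
Below, $\varepsilon$ is small. The constants $c,C>0$ do not depend on $\varepsilon$ and are uniform for bounded chemical potentials. Condition (\ref{nr}) is assumed until Theorem 2 has been proved.

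\section*{Ground states under the Thomas-Fermi approximation}

For chemical potentials $\mu\in\mathbb R^K$ let $\nu=\mu-s\one$, and define
\[
F_\nu(\rho)=\nu\cdot\rho-\tfrac12\rho\cdot G\rho,\qquad P(\nu)=\max_{\rho\ge0}F_\nu(\rho),\qquad W=P(\nu)-F_\nu(\rho)\ge0 .
\]
The local pressure $P$ is convex. With $p_0(\mu)=\int P(\nu)dx$, we have
\begin{equation}
X_\mu[u]\equiv E_\varepsilon[u]-\mu\cdot\int\rho+p_0(\mu)=\int\Big[\varepsilon^2\sum_i\kappa_i|\nabla u_i|^2+W\Big]dx .\label{excess}
\end{equation}
Fix a ball $\mathcal B$ outside which all $\nu_i\le-1$. Outside $\mathcal B$ we have $P=0$ and $W\ge\one\cdot\rho$.

Take a maximizer $\rho^0(s)$ of $F_\nu$ whose support $S=S(s)$ is minimal. The second-order condition gives $G_S\ge0$. If $G_S$ had a null vector, we could move along it at constant $F_\nu$ until a component vanished. Hence $S$ is miscible, and
\[
\rho^0=G_S^{-1}\nu,\qquad P(\nu)=P_S(\nu)\equiv\tfrac12\nu\cdot G_S^{-1}\nu .
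\]
These are the formal solutions of \cite{lhb}, now selected by their pressure. The selection can be made from the signs of finitely many polynomials of degree at most two in $s$. Thus $\rho^0$ consists of a bounded number of layers, on each of which $S$ is constant.

\medskip
(i) \emph{For each $\mu$ and each $\ell\in(0,1)$, outside a radial subset of $\mathcal B$ of volume $C\ell$, the inequality $W\le\ell^2$ implies $|\rho-\rho^0|\le C\ell$.}

To prove this, fix $\delta>0$ smaller than the modulus of every negative eigenvalue of every principal sub-matrix of $G$. Let $\tilde\rho\ge0$ maximize $F_\nu(\tilde\rho)-\frac\delta2|\tilde\rho-\rho|^2$, and let $T$ be its support. Comparison with $\rho$ gives $|\tilde\rho-\rho|\le C\ell$ and $W(\tilde\rho)\le\ell^2$. The optimality conditions give $(\nu-G\tilde\rho)_T=O(\ell)$ and $G_T+\delta\ge0$, so $G_T\ge0$. There are three cases.

\emph{$G_T$ is singular.} Take a null vector $z$ with minimal support $V$. Then $|V|\ge2$, every $V\setminus\{i\}$ with $i\in V$ is miscible, and $z$ spans $\ker G_V$. Suppose $z\cdot\one=0$. Then $G_Vy=\one_V$ is solvable and $\one\cdot y$ is the same for all solutions. The solution with $y_i=0$ shows that this number is $a_{V\setminus\{i\}}$ for every $i\in V$, contrary to (\ref{nr}). Hence $z\cdot\one\ne0$. The relation $z\cdot\nu=z\cdot(\nu-G\tilde\rho)=O(\ell)$ now confines $s$ to an interval of length $C\ell$.

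\emph{$T$ is miscible but $S\cup T$ is not.} Here $F_\nu(\tilde\rho)=P_T(\nu)+O(\ell^2)$, so $|P_S(\nu)-P_T(\nu)|\le C\ell^2$. This difference is a quadratic in $s$ with leading coefficient $(a_S-a_T)/2\ne0$. Thus $s$ lies in a set of length $C\ell$.

\emph{$S\cup T$ is miscible.} Then $F_\nu$ is strongly concave on a face containing $\tilde\rho$ and $\rho^0$, so $|\tilde\rho-\rho^0|^2\le CW(\tilde\rho)\le C\ell^2$.

Discarding the finitely many sets of the first two cases proves (i).

\medskip
(ii) \emph{Theorem 1 holds.}

Letting $\ell\to0$ in (i) shows that the maximizer of $F_\nu$ is unique for almost every $s$. Hence the convex function $p_0$ is differentiable, with gradient $n(\mu)=\int\rho^0dx$. Since $p_0(\mu)\ge c(\max_i\mu_i)_+^{7/2}$, the function $p_0(\mu)-\mu\cdot n$ has a minimum for each $n\in Q$, and there $n(\mu)=n$. All $\mu_i$ are positive, since otherwise a species would be absent. Also $p_0(\mu)\le\mu\cdot n$, so these $\mu$ form a bounded set. By (\ref{excess}), $\rho^0$ is the only TFA g.s.

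The densities along the sequence in Theorem 1 are bounded in $L^2$. Comparison with smooth normalized approximations of $\sqrt{\rho^0}$ gives $\int W\to0$. By (i), they converge to $\rho^0$ in measure on $\mathcal B$, and hence in $L^1(\mathcal B)$. Outside $\mathcal B$ we use $W\ge\one\cdot\rho$. This proves Theorem 1.

\medskip
Next we compute the susceptibility $\chi=D^2p_0$. Three facts on semialgebraic sets will be used \cite{bcr}. A semialgebraic function is analytic off a semialgebraic set of lower dimension. A semialgebraic map does not raise dimension. In a semialgebraic family of sets, the number of connected components is bounded.

The layer boundaries are semialgebraic in $\mu$. So is $n(\mu)$, which is piecewise polynomial in $\mu$ and the radii of these boundaries. After a lower-dimensional set is removed, $\{\mu:n(\mu)\in Q\}$ becomes a finite union $\mathcal U$ of open cells with the following properties. On each cell the sequence of layers is fixed, their boundaries are analytic, and at each boundary $\rho^0$ either always jumps or never does. Moreover, $n(\mathcal U)$ has full measure in $Q$.

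Let $0<s_1<s_2<\cdots$ be the boundaries at which $\rho^0$ jumps. We call them \emph{interfaces}. Put
\[
v=\tfrac{4\pi}3s^{3/2},\qquad \omega=\frac{dv}{ds},\qquad J_j=\rho^0(s_j-)-\rho^0(s_j+),\qquad m_j=\one\cdot J_j .
\]
Write $v_j,\omega_j$ for the values at $s_j$, and set $v_0=0$. Let $S$ and $T$ be the layers just inside and outside $s_j$. Differentiating the identity $P_S=P_T$ at $\mu-s_j\one$, and the definition of $m_j$, with respect to $\mu$ gives
\begin{equation}
m_j\nabla s_j=J_j,\qquad \nabla m_j=(G_S^{-1}-G_T^{-1})\one-(a_S-a_T)\nabla s_j .\label{grad}
\end{equation}
Convexity of $P$ gives $m_j\ge0$, and then $J_j\ne0$ gives $m_j>0$. There are two maximizers at $s_j$, so $S\cup T$ is not miscible and $a_S\ne a_T$. Finally,
\begin{equation}
\chi=\int G_{S(s)}^{-1}dx+\sum_j\omega_jm_j\,\nabla s_j\otimes\nabla s_j .\label{chi}
\end{equation}
Every species occurs in some layer, so $\chi>0$. By convexity, $\mu\mapsto n(\mu)$ is a diffeomorphism of $\mathcal U$ onto its image.

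\section*{Symmetric states at fixed chemical potentials}

We now restore the kinetic energy. The function
\[
p_\varepsilon(\mu)=\max_u\Big(\mu\cdot\int\rho-E_\varepsilon[u]\Big)=p_0(\mu)-\min_uX_\mu[u]
\]
is convex. The maximum is attained because the trap gives compactness.

\medskip
(iii) \emph{If $p_\varepsilon$ is differentiable at $\mu$, then every g.s.\ with $n=\nabla p_\varepsilon(\mu)$ is symmetric.}

Every minimizer of $X_\mu$ has these particle numbers. Hence every g.s.\ with these numbers also minimizes $X_\mu$. We now use a standard slicing argument. For a direction $e$, let $u^e(x)=u(|x|e)$. In polar coordinates, $X_\mu[u]$ is the average of $X_\mu[u^e]$ over $e$ plus the angular kinetic energy. Since $X_\mu[u^e]\ge\min X_\mu$, the angular kinetic energy of a minimizer vanishes.

\medskip
(iv) \emph{Let $\mu\in\mathcal U$ and let $u$ minimize $X_\mu$. Then $|\rho|\le C$ and $X_\mu[u]\le C\ell^3$. There is a radial set $\Omega\subset\mathcal B$ such that}
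\begin{equation}
|\Omega|\le C_0\ell,\qquad |\rho-\rho^0|\le C_0\ell\ \text{ on }\mathcal B\setminus\Omega,\qquad \|\rho-\rho^0\|_1\le C\ell .\label{close}
\end{equation}

Truncating $\rho_i$ at $\mu_i/g_{ii}$ lowers $X_\mu$, which gives the first bound. The functions $\sqrt{\rho_i^0}$ are bounded and have boundedly many monotone pieces, so their variation is bounded. Mollifying them at scale $\varepsilon$ changes them by $O(\varepsilon)$ in $L^1$. The resulting gradients are $O(1)$ in $L^1$ and $O(1/\varepsilon)$ in $L^\infty$. This trial state gives $\min X_\mu\le C\varepsilon=C\ell^3$. The set where $W>\ell^2$ therefore has volume at most $C\ell$, and (\ref{close}) follows from (i).

\section*{A lower bound for the susceptibility}

On each cell, let $\mathcal F$ be the finite family consisting of the functions $m_j$, $v_j-v_k$ ($0\le k<j$), and $(G_S^{-1}\mu)_i$ ($S$ miscible, $i\in S$). They are bounded and semialgebraic, and do not depend on $\varepsilon$. Define
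\begin{equation}
\mathcal R=\ell\,I+\sum_{f\in\mathcal F}\min\Big(1,\frac{\ell}{|f|}\Big)\frac{\nabla f\otimes\nabla f}{|\nabla f|},\label{R}
\end{equation}
where a term is zero if $\nabla f=0$. By Alexandrov's theorem, $p_\varepsilon$ has a second-order expansion at almost every $\mu$.

\medskip
(v) \emph{At every such $\mu\in\mathcal U$ we have $D^2p_\varepsilon\ge\chi-C\mathcal R$.}

Fix a minimizer $u$ at $\mu$ and a vector $\xi\in\mathbb R^K$. We build a trial state for $\mu+t\xi$ by displacing $u$ radially and changing its amplitudes. The limit $t\to0$ is taken at fixed $\varepsilon$.

\medskip
(1) The displacement

Let $L=(C_0+1)\ell$. Group the points $v_0,v_1,\dots$ into clusters by linking neighbors less than $3L$ apart. In each cluster not containing $v_0$, choose a \emph{leader} $j$ with the largest $m_j$. Call the cluster \emph{active} if $m_j\ge\ell$.

Define a Lipschitz function $Z(v)$ as follows. On the interval spanned by an active cluster, $Z$ equals $\xi\cdot\nabla v_j$, with $j$ the leader. On the two adjacent intervals of length $L$ it passes to zero, with zero slope on $\Omega$ and constant slope off $\Omega$. Elsewhere $Z=0$. The adjacent intervals are disjoint, and each has a part of length at least $\ell$ outside $\Omega$.

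Put $Y(s)=Z/\omega$ and $\Lambda=|\xi|+\sup|Y|$. On the support of $Z$ we have $v\ge2L$. Hence $\omega$ is comparable to $\omega_j$ on an active cluster and its adjacent intervals. With a prime denoting $d/ds$, it follows that
\begin{equation}
\Lambda^2\le C|\xi|^2+C\sum_{m_j\ge\ell}(\xi\cdot\nabla s_j)^2,\qquad
\int\Big|\frac{dZ}{dv}\Big|dv\le C\Lambda,\qquad |Y'|+\frac{|Y|}{s}\le\frac{C\Lambda}{\ell}.\label{Y}
\end{equation}
The last bound uses $Y'=dZ/dv-Y/(2s)$ and $s\ge c\ell^{2/3}$ on the support of $Y$.

\medskip
(2) The amplitudes

Let $\zeta=\xi-Y\one$ and $\sigma^0=G_{S(s)}^{-1}\zeta$. Let $\eta=\min(1,\mathrm{dist}/\ell)$, where dist is the distance from $x$ to the nearest layer boundary. Put
\[
w_i=\frac{\eta\,\sigma_i^0}{\max(\rho_i,\ell)},\qquad \sigma_i=\rho_iw_i=\eta\min(1,\rho_i/\ell)\,\sigma^0_i .
\]
The function $\eta\sigma^0$ is bounded by $C\Lambda$ and has Lipschitz constant at most $C\Lambda/\ell$. Hence $w$ is supported in $\mathcal B$, and
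\begin{equation}
|w_i|\le C\Lambda/\ell,\qquad u_i|\nabla w_i|\le C\Lambda\big(\ell^{-3/2}+\ell^{-1}|\nabla u_i|\big).\label{w}
\end{equation}
For small $|t|$ define the trial state by
\[
u_i^t\big(s+tY(s)\big)=u_i(s)\sqrt{1+tw_i(s)} .
\]
The quantity $A(t)=(\mu+t\xi)\cdot\int\rho^t-E_\varepsilon[u^t]$ is at most $p_\varepsilon(\mu+t\xi)$, with equality at $t=0$. Therefore $\frac12\xi\cdot D^2p_\varepsilon\,\xi\ge A_2$, where $A_2$ is the coefficient of $t^2$ in $A(t)$.

\medskip
(3) The expansion

In the original coordinates, the kinetic energy of species $i$ is
\[
\varepsilon^2\kappa_i\int\big|\nabla(u_i\sqrt{1+tw_i})\big|^2\,\frac{(1+tY/s)^{3/2}}{1+tY'}\,dx .
\]
By (iv), (\ref{Y}) and (\ref{w}), its coefficient of $t^2$ is bounded in modulus by $C\Lambda^2(\varepsilon\ell^{-2}+\varepsilon^2\ell^{-3})\le C\ell\Lambda^2$.

The rest of $A(t)$ is the integral of $F_{\nu+t\zeta}(\rho+t\sigma)$ times the Jacobian $1+tD_1+t^2D_2+O(t^3)$, where
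\[
D_1=\frac{(\omega Y)'}{\omega}=\frac{dZ}{dv},\qquad D_2=\frac{(\omega'Y^2)'}{2\omega}=O(\Lambda^2/\ell^2).
\]
Its coefficient of $t^2$ is
\begin{equation}
\int\Big\{\big[\zeta\cdot\sigma-\tfrac12\sigma\cdot G\sigma\big]+\big[\zeta\cdot\rho+(\nu-G\rho)\cdot\sigma\big]D_1+\big[P-W\big]D_2\Big\}dx .\label{second}
\end{equation}
We replace each bracket by its TFA value. In the third, dropping $W$ costs $C\ell\Lambda^2$ by (iv). In the second, $(\nu-G\rho^0)\cdot\sigma=0$ because $\sigma$ is supported in $S$. Since $D_1$ vanishes on $\Omega$, replacing this bracket by $\zeta\cdot\rho^0$ costs $C\ell\Lambda^2$, by (\ref{close}) and (\ref{Y}).

The first bracket equals
\[
\tfrac12\zeta\cdot G_S^{-1}\zeta-\tfrac12(\sigma-\sigma^0)\cdot G(\sigma-\sigma^0).
\]
Outside $\Omega\cup\{\eta<1\}$, a set of volume $O(\ell)$, we have $\sigma_i=\sigma_i^0$ unless $i\in S$ and $\rho_i^0\le L$. If $(G_S^{-1}\one)_i\ne0$, this last condition holds on a volume $O(\ell)$. All these sets together cost $C\ell\Lambda^2$. If $(G_S^{-1}\one)_i=0$, then on that layer $\rho_i^0=f$ and $\sigma_i^0=\xi\cdot\nabla f$, with $f=(G_S^{-1}\mu)_i\in\mathcal F$. The cost is then at most $C(\xi\cdot\nabla f)^2$ and arises only if $|f|\le L$. It is therefore at most $C\xi\cdot\mathcal R\xi$.

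Since $dP/ds=-\one\cdot\rho^0$, the TFA value of (\ref{second}) is
\[
\int\tfrac12\zeta\cdot G_S^{-1}\zeta\;\omega\,ds+\int\rho^0\cdot\big[\omega(Y\xi-\tfrac12Y^2\one)\big]'ds .
\]
Integrate by parts, using $d\rho^0/ds=-G_S^{-1}\one-\sum_jJ_j\delta(s-s_j)$. The bulk terms containing $Y$ cancel. By (\ref{grad}) and (\ref{chi}), we obtain
\begin{equation}
2A_2\ge\xi\cdot\chi\xi-\sum_k\omega_km_k\big(Y(s_k)-\xi\cdot\nabla s_k\big)^2-C\ell\Lambda^2-C\xi\cdot\mathcal R\xi .\label{A2}
\end{equation}

(4) The errors at the interfaces

If $k$ lies in an active cluster, let $j$ be its leader. If $k$ lies in the cluster of $v_0$, let $j=0$. In both cases the $k$-th term of the sum in (\ref{A2}) is
\[
\frac{m_k}{\omega_k}(\xi\cdot\nabla f)^2,\qquad f=v_j-v_k,\qquad |f|\le C\ell .
\]
We have $m_k|\nabla s_k|=|J_k|\le C$. For a leader we also have $m_k|\nabla s_j|\le|J_j|\le C$ and $\omega_j\le C\omega_k$. Thus $(m_k/\omega_k)|\nabla f|\le C$, and the term is at most $C\xi\cdot\mathcal R\xi$.

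In the remaining clusters $m_k<\ell$ and $Y(s_k)=0$. By (\ref{Y}), their terms and $\ell\Lambda^2$ together are at most
\[
C\ell|\xi|^2+C\sum_k\min(\ell,m_k)(\xi\cdot\nabla s_k)^2 .
\]
Since $a_S\ne a_T$, eq.~(\ref{grad}) gives $(\xi\cdot\nabla s_k)^2\le C|\xi|^2+C(\xi\cdot\nabla m_k)^2$. It also gives $m_k|\nabla m_k|\le C$. Hence this expression is at most $C\xi\cdot\mathcal R\xi$ as well, and (v) is proved.

\section*{Size of the asymmetric zone}

For matrices $H\ge0$, $\chi>0$ and $B\ge0$ with $H\ge\chi-B$, we have
\[
\det H\ge\det\chi\,\big(1-\operatorname{tr}\chi^{-1}B\big).
\]
This is trivial if the trace is at least one. Otherwise it follows from $\prod(1-b_i)\ge1-\sum b_i$ for the eigenvalues $b_i$ of $\chi^{-1/2}B\chi^{-1/2}$.

Apply this to (v) and change variables from $\mu$ to $n$. Since $dn=\det\chi\,d\mu$ and $\chi^{-1}\nabla f=\nabla_nf$, we get
\begin{equation}
\int_{\mathcal U}\det D^2p_\varepsilon\,d\mu\ge|Q|-C\int_Q\Big[\ell\sum_i|\nabla_n\mu_i|+\sum_{f\in\mathcal F}\min\Big(1,\frac\ell{|f|}\Big)|\nabla_nf|\Big]dn .\label{det}
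\end{equation}
The $\mu_i$ and the $f$ are bounded semialgebraic functions of $n$. For any such function $f$, the number of isolated solutions of $f=\lambda$ on a line parallel to an axis is bounded, uniformly in the line and in $\lambda$. Changing variables along these lines gives
\[
\int_Qh(f)|\nabla_nf|\,dn\le C\int_{-C}^{C}h(\lambda)\,d\lambda\qquad\text{for every }h\ge0 .
\]
The right side of (\ref{det}) is therefore at least $|Q|-C\ell\log(1/\ell)$.

The gradient of a convex function is injective on the set where its second derivative exists and is invertible, and the area formula holds on that set \cite{mccann}. Hence the values of $\nabla p_\varepsilon$ on $\mathcal U$ cover a volume of at least $|Q|-C\ell\log(1/\ell)$. By (\ref{close}) they lie within distance $C\ell$ of $Q$, so only a volume $O(\ell)$ falls outside $Q$. By (iii), every g.s.\ at these particle numbers is symmetric. Since $\ell=N^{-2/15}$, Theorem 2 follows.

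\section*{Asymmetric states and their excess energy}

At fixed $n$, the energy differs from $X_\mu$ by a constant, for any choice of $\mu$. To prove asymmetry it is thus enough to find a trial state whose $X_\mu$ is below that of every symmetric state. For symmetric states we use the Modica-Mortola inequality \cite{modica}
\begin{equation}
X_\mu[u]\ge8\pi\varepsilon\sqrt{\kappa_3}\int\sqrt W\,|\partial_ru_3|\,r^2dr,\qquad r=|x| .\label{mm}
\end{equation}

The trial states are mollifications of compactly supported profiles $U$ of bounded variation. These jump on the boundary of a droplet $\mathcal D$ and are H\"older continuous with exponent $1/2$ on either side. At each $x$, $U(x)$ will be a critical point of $W$ as a function of $u$. Thus, for bounded $u$,
\begin{equation}
W|_u\le W|_U+C|u-U|^2 .\label{quad}
\end{equation}
After mollification at a scale $\delta$ proportional to $\varepsilon$, both $|u-U|$ and $\varepsilon|\nabla u|$ are $O(\varepsilon)$ in $L^1$. Beyond distance $\delta$ from $\partial\mathcal D$ they are also uniformly $O(\varepsilon^{1/2})$, so there their squares integrate to $o(\varepsilon)$.

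\medskip
(1) A droplet at neutral buoyancy: proof of Theorem 3

The only miscible set with more than one species is $\{1,2\}$, and $a_{\{1,2\}}\ge a_{\{1\}}>a_{\{3\}}>a_{\{2\}}$. Hence $G$ is non-resonant.

Let $\bar\rho(s)$ be the TFA profile of species 1 and 2 alone, which is Lipschitz. Put
\[
q=\Big(\sum_{i,j\le2}g_{ij}\rho_i\rho_j\Big)^{1/2},\qquad y=\sqrt{g_{33}}\,\rho_3,\qquad
\phi(s)=\max_{\rho_1,\rho_2\ge0,\ q\le1}(\nu_1\rho_1+\nu_2\rho_2).
\]
Then $\phi$ is convex, and the pressure of $\bar\rho$ is $\phi^2/2$. Since $g_{11}<g_{33}<g_{22}$, there are positive $\rho_1,\rho_2$ with $q^2=g_{33}(\rho_1+\rho_2)^2$. Choose $s_*>0$ and $(\mu_1,\mu_2)$ so that $\bar\rho(s_*)$ is such a pair. We take the pair and $s_*$ small, so that the particle numbers below lie in $Q$.

Near $s_*$ we have $\phi^2=\nu\cdot G_{\{1,2\}}^{-1}\nu$. At $s_*$ this gives
\[
\phi'=-1/\sqrt{g_{33}},\qquad \phi\phi''=a_{\{1,2\}}-1/g_{33}>0 .
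\]
Thus $\mu_3$ can be chosen so that the convex function $d(s)=\phi(s)-\nu_3/\sqrt{g_{33}}$ has a nondegenerate minimum, equal to zero, at $s_*$. This persists for nearby $(\mu_1,\mu_2)$, with $s_*$ and $\mu_3$ varying smoothly. We let $(\mu_1,\mu_2)$ range over a small closed disk inside a cell of the two-species problem.

Choose $\theta>0$ with $g_{i3}\ge(1+\theta)\sqrt{g_{ii}g_{33}}$ for $i=1,2$. Since $q\le\sqrt{g_{11}}\rho_1+\sqrt{g_{22}}\rho_2$, completing the square gives $P=\phi^2/2$ and
\begin{equation}
W\ge\tfrac12(\phi-q-y)^2+\theta qy+d(s)\,y .\label{W3}
\end{equation}
For a small fixed $\tau_0$ and $\tau\in[\tau_0/2,\tau_0]$, consider the particle numbers
\begin{equation}
n=\Big(\int\bar\rho\,dx,\ 0\Big)+\tau\ell\,\Big(-\bar\rho(s_*),\ \phi(s_*)/\sqrt{g_{33}}\Big).\label{n3}
\end{equation}
The map $(\mu_1,\mu_2,\tau\ell)\mapsto n$ has nonzero Jacobian at $\tau\ell=0$. These $n$ therefore fill a volume of at least $c\tau_0\ell$.

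Let $\mathcal D$ be the part of the shell $s_*<s<s_*+\ell$ inside a circular cone, chosen so that $|\mathcal D|=\tau\ell$. Its surface area is at most $C\tau+o(1)$. Take the densities $(0,0,\nu_3/g_{33})$ in $\mathcal D$ and $(\bar\rho,0)$ outside. Then $W\le C\ell^2$ in $\mathcal D$ and $W=0$ outside, so $\int W\le C\tau\varepsilon$. Mollification at scale $\varepsilon$ adds at most $(C\tau+o(1))\varepsilon$.

The particle numbers now differ from (\ref{n3}) by $\Delta n_i=O(\tau\ell^2+\varepsilon)$. Normalization changes $u_i$ by at most $(\Delta n_i)^2/n_i\le(C\tau+o(1))\varepsilon$ in squared $L^2$ norm, and the normalizing factors tend to one. By (\ref{quad}), the normalized state satisfies
\begin{equation}
X_\mu\le(C\tau_0+o(1))\,\varepsilon ,\label{up3}
\end{equation}
with $C$ independent of $\tau_0$.

Now take a symmetric state with the numbers (\ref{n3}) and $X_\mu\le\varepsilon$. Fix a compact interval $\mathcal I\subset(0,\infty)$ around $s_*$ on which $\phi\ge\phi_0>0$. Outside $\mathcal I$ we have $d\ge c$. By (\ref{W3}), $W\ge cy^2$ whenever $s\notin\mathcal I$ or $y\le\phi_0/2$.

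In these cases (\ref{W3}) in fact gives $W\ge cy$ too. For $s\notin\mathcal I$ this follows from the last term. For $s\in\mathcal I$ and $y\le\phi_0/2$, use the second term if $q\ge\phi_0/4$ and the first otherwise. Since $\int y\ge c\tau_0\ell\gg\varepsilon$, the function $y$ exceeds $\phi_0/2$ somewhere in $\mathcal I$. It falls below $\phi_0/4$ somewhere in a fixed shell beyond $\mathcal I$. While it passes between these values, $W\ge c$.

Hence (\ref{mm}) gives $X_\mu\ge c\varepsilon$, with $c$ independent of $\tau_0$. For small $\tau_0$ this exceeds (\ref{up3}). Every g.s.\ with the numbers (\ref{n3}) is then asymmetric, which proves Theorem 3.

\medskip
(2) A droplet at resonance: proof of Theorem 4

Put $b=\rho_1+(g_{12}\rho_2+g_{13}\rho_3)/g_{11}$ and $y_i=\sqrt{d_i/g_{11}}\,\rho_i$ for $i=2,3$. By (\ref{res}) there is a $\beta>0$ such that
\[
\one\cdot\rho=b+\beta(y_2+y_3),\qquad \rho\cdot G\rho=g_{11}b^2+(y_2+y_3)^2+2\theta y_2y_3,
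\]
where now $\theta=g_{11}(g_{23}-g^{crit})/\sqrt{d_2d_3}$.

For $-1\le\theta\le0$ we have $G\ge0$. Averaging the densities over spheres then does not raise the interaction or the radial kinetic energy, by convexity, and it removes the angular kinetic energy. Hence $\Phi\equiv0$.

Let $\theta>0$. Choose $\mu$ so that $\mu\cdot\rho=\mu_1b+\beta R^2(y_2+y_3)$, with $R^2\ll\mu_1$ and $\mu_1$ small. Put $\phi=\beta(R^2-s)_+$ and $b_0=(\mu_1-s)_+/g_{11}$. The maximizers of $F_\nu$ are given by $b=b_0$, $y_2+y_3=\phi$ and $y_2y_3=0$; they have $\rho_1\ge0$ because $R^2\ll\mu_1$. Moreover,
\begin{equation}
W\ge\tfrac12g_{11}(b-b_0)^2+\tfrac12(y_2+y_3-\phi)^2+\theta y_2y_3,\label{W4}
\end{equation}
with equality for $r<R$.

Let $\mathcal D$ be a ball of small radius $h$ centered at distance $R-2h$ from the origin. Take the maximizer with $y_3=\phi$ in $\mathcal D$ and $y_2=\phi$ outside. Then $\int y_3\ge ch^4$. The map from $(\mu_1,R,h)$ to $(\int b,\int(y_2+y_3),\int y_3)$ has a triangular Jacobian matrix with nonzero diagonal. The corresponding $n$ thus fill an open subset of $Q$.

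Mollify at scale $\delta=\varepsilon/\sqrt h$. Across $\partial\mathcal D$ the amplitudes jump by $O(\sqrt h)$ and the densities by $O(h)$. Within distance $\delta$ of $\partial\mathcal D$, the integrand of (\ref{excess}) is therefore $O(h^2)$, on a volume $O(h^2\delta)$. Normalization multiplies the amplitudes by $1+O(\varepsilon)$. At fixed $h$ we obtain
\[
X_\mu\le(Ch^{7/2}+o(1))\,\varepsilon .
\]

Consider symmetric states with the same $n$ and with $X_\mu\le\varepsilon\to0$. By (\ref{W4}), $y_2+y_3\to\phi$ in $L^2$ and $\int y_2y_3\to0$. The convergence also holds in $L^1$, by the bound on $W$ outside $\mathcal B$. Let $\mathcal M$ be the shell $c_1h^{4/3}\le r\le R-c_1h^2$. The integral of $\phi$ outside $\mathcal M$ is at most $Cc_1^2h^4$. For a small fixed $c_1$, both $\int_{\mathcal M}y_2$ and $\int_{\mathcal M}y_3$ therefore stay bounded away from zero.

If $y_3\ge\phi/3$ throughout $\mathcal M$, then $\int_{\mathcal M}y_2\phi\to0$. If $y_3\le2\phi/3$ throughout $\mathcal M$, then $\frac13\int_{\mathcal M}y_3\phi\le\int_{\mathcal M}y_3(\phi-y_3)\to0$. Both are impossible. So $y_3/\phi$ passes between $1/3$ and $2/3$ on some radial interval in $\mathcal M$. There $W\ge c\phi^2$, so the length of the interval tends to zero, and (\ref{mm}) gives
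\[
X_\mu\ge c\,\varepsilon\min_{\mathcal M}r^2\phi^{3/2}\ge c\,\varepsilon h^3 .
\]
For small $h$ this exceeds the value for the trial state. Each $n$ in a fixed open set thus has only asymmetric g.s.\ for all large $N$. Fatou's lemma completes the proof of Theorem 4.

\section*{Resonance surfaces in the parameter-space}

For $S\ne T$, the difference $a_S-a_T$ is a nonzero rational function of $G$, as diagonal matrices show. The resonant strengths therefore lie on finitely many algebraic surfaces. For $K=2$, resonance means $g_{11}=g_{22}\le g_{12}$, which is the case separated out in \cite{gm}.

The two singular points studied in \cite{lhb} are non-resonant. Measure the strengths in units of $10^{-4}$. At the singular point of their Fig.~1, the nonempty miscible sets are $A,B,C,BC,CA,AB$, with
\[
a_S\approx0.2500,\ 0.0714,\ 0.0833,\ 0.1198,\ 0.2503,\ 0.589 .
\]
At that of their Fig.~2 they are $A,B,C,BC$, with $a_S=1/4,\ 1/20,\ 1/10,\ 28/271$. By Theorem 1, the TFA g.s.\ passes through both points continuously. By Theorem 2, $\Phi(N)\to0$ at both points and at all nearby values of $c_{AB}$.

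The lowest symmetric energy is an infimum of affine functions of the strengths, so it is concave and hence continuous for positive strengths. The energy jumps in \cite{lhb} must therefore lead to solutions that are not the lowest symmetric states.

\section*{Final remarks}

(1) The main result is that, for any number of species and any non-resonant strengths, the g.s.\ of the full CGP is exactly symmetric outside a fraction $O(N^{-2/15}\log N)$ of the particle numbers. Three species already attain this power. Whether the logarithm is needed remains open.

(2) The conjecture of \cite{lhb} fails away from resonance, in the sense that no asymmetric zone of fixed relative size survives as $N\to\infty$. It holds on the surface (\ref{res}), where the threshold $g^{crit}$ is the critical value found in \cite{lhb}. We have not shown that every resonance produces such a zone.

(3) The constant in Theorem 2 depends on the parameters, and the decay is slow. Asymmetric g.s.\ at moderate particle numbers, particularly near resonance, are consistent with it. The theorem asserts symmetry of every g.s.\ at the remaining particle numbers, but not uniqueness.

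\end{document}
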